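\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{bbm}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Sudden Change of Quantum Discord in Spin Lattices:\\
Kinks from Symmetry, Jumps from Magnetic Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal quantum discord of the $XXZ$ model changes suddenly at the anisotropies $\Delta=\pm1$. This has been measured for two qubits and found numerically for chains. Here we prove that the effect is general and determine what it detects. On every finite connected bipartite lattice, at every positive temperature, the discord of any two spins has a kink at $\Delta=\pm1$ and is analytic elsewhere. The kink obeys an explicit lower bound independent of the system size, also where the whole lattice is separable. On the infinite hypercubic lattice we prove that the nearest-neighbor discord is discontinuous at these points if and only if the isotropic model is magnetically ordered. The equivalence holds in every dimension, in the ground state and at all but countably many temperatures. In particular, the discord of the three-dimensional antiferromagnet jumps at low temperature while its entanglement stays continuous.
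\end{abstract}

\maketitle

Two qubits can be correlated in a nonclassical way without being entangled, and quantum discord \cite{OZ,HV} measures such correlations. It is well suited to thermal states, because a spin lattice loses all its entanglement above a finite temperature \cite{BLMT,Kiani}. Using phosphorus donors in silicon, Rong \textit{et al.} \cite{Rong} prepared separable thermal states of the two-qubit $XXZ$ model. They observed sudden changes of the discord at the level crossings $\Delta=\pm1$, and suggested this as a route to quantum criticality at finite temperature.

For many spins, most of the evidence is numerical or approximate. The ground-state discord of the $XXZ$ chain is singular at $\Delta=\pm1$ \cite{Dill,Sarandy}. Werlang \textit{et al.} \cite{Werlang} found numerically that kinks survive at positive temperature, and traced them to an exchange of the dominant spin correlation. A cusp also appears in an approximate renormalization study in two dimensions \cite{Sariyer}. At zero temperature, Gu, Tian, and Lin \cite{GTL} used spin-wave theory to attribute a cusp of the concurrence to long-range order, and numerics on the Bethe lattice show a first-order transition at $\Delta=1$ \cite{Bethe}. The closest rigorous result known to us is the inequality of Fr\"ohlich and Ueltschi \cite{FU}, by which a more strongly coupled spin component is at least as strongly correlated. It identifies the dominant correlation. It is not strict, however, so it implies neither a kink nor a jump.

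In this Letter we prove both. We first extend the sudden change of Ref.~\cite{Rong} to every pair of spins on every finite bipartite lattice, for arbitrary $XYZ$ anisotropy, with a bound that does not deteriorate as the lattice grows. We then prove our main result: in the thermodynamic limit the sudden change is a discontinuity exactly when the isotropic model has a spontaneous magnetization. The discord of one bond, taken in the symmetric zero-field state, therefore decides whether the lattice is ordered. The work is entirely analytical.

We place qubits on a finite connected bipartite graph, with Hamiltonian
\begin{equation}\label{H}
H=\frac14\sum_{\langle kl\rangle}J_{kl}\sum_{a=x,y,z}\gamma_a\sigma_a^k\sigma_a^l ,\qquad J_{kl}>0 .
\end{equation}
The $XXZ$ model has $\bm\gamma=(1,1,\Delta)$. Since $H$ commutes with the global $\pi$ rotations about the three axes, the thermal state at $\beta=1/k_BT$ has Bell-diagonal marginals,
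\begin{equation}\label{BD}
\rho_{ij}=\frac14\Big(\mathbbm 1+\sum_a c_a\sigma_a^i\sigma_a^j\Big).
\end{equation}
Their discord is \cite{Luo}
\begin{equation}\label{D}
D=1+h(c)-S(\rho_{ij}),\qquad c=\max_a|c_a| .
\end{equation}
Here $S$ is the von Neumann entropy and $h(x)$ is the entropy of the probabilities $(1\pm x)/2$, both in bits. For $0\le x<1$ we have $-h'(x)=\mathrm{artanh}(x)/\ln2\ge x/\ln 2$, and hence $1-h(x)\ge x^2/(2\ln2)$.

Join $i$ to $j\ne i$ by a self-avoiding path $P$ of $r$ bonds. Let $W$ be the sum of $J_{kl}$ over all bonds with at least one end on $P$. Assume $g=\max_a|\gamma_a|>0$, and put
\begin{equation}\label{Gamma}
\Gamma=e^{-\beta gW}\prod_{\langle kl\rangle\in P}\frac{\beta J_{kl}}4 .
\end{equation}
This number depends only on the neighborhood of the path.

\textit{Theorem 1.} Let $0<\beta<\infty$. Then $c\ge\Gamma g^r$, and whenever $|\gamma_a|\ge|\gamma_b|$,
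\begin{equation}\label{gap}
|c_a|-|c_b|\ge\Gamma\big(|\gamma_a|^r-|\gamma_b|^r\big).
\end{equation}
The discord is real analytic in $\bm\gamma$ where the largest $|\gamma_a|$ is unique, and it is not differentiable anywhere else. For the $XXZ$ model its only singularities are at $\Delta_c=\pm1$, where
\begin{equation}\label{kink}
\partial_\Delta D(\Delta_c-0)-\partial_\Delta D(\Delta_c+0)\ge \frac{r\,\Gamma^2}{\ln2}.
\end{equation}

For the thermodynamic limit we take the $XXZ$ model with $J_{kl}=1$ on periodic $d$-dimensional cubes of even side $L$. We allow $\beta=\infty$, meaning that $\beta\to\infty$ before $L\to\infty$. For each $(\beta,\Delta)$ choose any accumulation point of the nearest-neighbor state as $L\to\infty$, and let $D(\Delta)$ be its discord. The results hold for every such choice.

Fix $\Delta_c=\pm1$, and write $\Delta=\lambda\Delta_c$ with $\lambda>0$ and $s=-\Delta_c$. Rotate one sublattice by $\pi$, about $y$ if $\Delta_c=1$ and about $z$ if $\Delta_c=-1$. The model becomes the case $\bm u=(1,1,\lambda)$, $B=0$ of
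\begin{align}
H(\bm u,B)={}&-\frac14\sum_{\langle kl\rangle}\big(u_1\sigma_x^k\sigma_x^l+su_2\sigma_y^k\sigma_y^l+u_3\sigma_z^k\sigma_z^l\big)\nonumber\\
&-B\sum_k\sigma_z^k .\label{HB}
\end{align}
Define
\begin{align}
\psi(\bm u,B)&=\lim_{L\to\infty}\frac{\ln\Tr\, e^{-\beta H(\bm u,B)}}{\beta L^d},\\
m&=\lim_{B\downarrow0}\frac{\psi(\bm1,B)-\psi(\bm1,0)}B ,
\end{align}
where $\bm 1=(1,1,1)$. Thus $m$ is the spontaneous staggered magnetization of the Heisenberg antiferromagnet if $\Delta_c=1$, and the spontaneous magnetization of the Heisenberg ferromagnet if $\Delta_c=-1$.

We call a temperature \textit{regular} if $\psi(u\bm1,0)$ is differentiable at $u=1$, that is, if the isotropic model has no latent heat there. By convexity, all but countably many temperatures are regular. Zero temperature is regular, because the ground-state energy is proportional to $u$.

\textit{Theorem 2.} Let $d\ge1$ and let the temperature be regular. The discord has a limit $D_{\rm pl}$ as $\lambda\uparrow1$ (easy plane) and a limit $D_{\rm ax}$ as $\lambda\downarrow1$ (easy axis). The limit $q=\lim_{\lambda\downarrow1}(|c_z|-|c_x|)$ also exists.

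(i) If $m=0$, then $q=0$, the discord is continuous at $\Delta_c$, and the free energy is differentiable in $\Delta$ there.

(ii) If $m>0$, then $0<q\le m$, the free energy is not differentiable in $\Delta$ at $\Delta_c$, and
\begin{equation}\label{jump}
D_{\rm pl}-D_{\rm ax}\ge\frac{q^2}{32\ln2},\qquad D(\Delta_c)>D_{\rm ax}.
\end{equation}

The last theorem shows that a sudden change survives the thermodynamic limit even without order.

\textit{Theorem 3.} In every dimension, $D(\Delta)$ fails to be differentiable at $\Delta_c$ for almost every $\beta\in(0,\infty)$. For $d=1$ and every $\beta\in(0,\infty)$, it is analytic away from $\Delta=\pm1$, and at each of these points its slope drops by at least $\beta^2e^{-6\beta}/(16\ln2)$.

Our tool is the random loop representation of T\'oth, Aizenman and Nachtergaele, and Ueltschi \cite{Toth,AN,Uel}, together with the freezing bonds of the loop algorithm \cite{Evertz}. We derive the form we need. Global rotations permute the $\gamma_a$, and a $\pi$ rotation of one sublattice reverses two of their signs. These operations preserve $D$ and carry each $|c_a|$ along with its $|\gamma_a|$. We may therefore assume $\bm\gamma=-\bm\kappa$ with $g=\kappa_z\ge\kappa_x\ge|\kappa_y|$, where equal moduli may be put in either order.

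On each bond introduce three \textit{links}, called cross, bar, and tie:
\begin{align}
O_\rc&=\tfrac12(\mathbbm1+\sigma_x\sigma_x+\sigma_y\sigma_y+\sigma_z\sigma_z),\nonumber\\
O_\rb&=\tfrac12(\mathbbm1+\sigma_x\sigma_x-\sigma_y\sigma_y+\sigma_z\sigma_z),\\
O_\rt&=\tfrac12(\mathbbm1+\sigma_z\sigma_z).\nonumber
\end{align}
Up to a constant, $-H$ equals the sum $\mathcal L$ of these operators weighted by the respective nonnegative rates
\begin{equation}\label{rates}
\frac{J_{kl}(\kappa_x+\kappa_y)}4,\quad\frac{J_{kl}(\kappa_x-\kappa_y)}4,\quad\frac{J_{kl}(\kappa_z-\kappa_x)}2 .
\end{equation}
Give each site a circle of imaginary time of length $\beta$. The exponential series of $e^{\beta\mathcal L}$ is then an integral over finite sets $\omega$ of links placed at arbitrary times, each link carrying its rate times $dt$.

In the $\sigma_z$ basis every link has matrix elements $0$ or $1$, and it forces some of the four adjoining time segments to carry equal spins. A cross joins each lower segment to the upper segment of the other site. A bar joins the two lower segments to each other, and likewise the two upper ones. A tie joins all four. Call the resulting connected sets \textit{clusters}, and let $n(\omega)$ be their number. Summing over spins gives
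\begin{equation}
\Xi=\Tr\,e^{\beta\mathcal L}=\int d\omega\,2^{n(\omega)} .
\end{equation}
We write $\mathbb P$ and $\mathbb E$ for probability and expectation under $2^{n(\omega)}d\omega/\Xi$. If the ties are ignored, the segments form closed \textit{loops}. The ties bind these loops into clusters.

To obtain $\rho_{ij}$, cut the circles at $(i,0)$ and $(j,0)$. The loops pair the four loose ends in one of three ways, and the clusters either keep that pairing or connect all four ends. So the ends are connected in the pattern of $\mathbbm1$, $O_\rc$, $O_\rb$, or $O_\rt$. Let $p_0,p_\rc,p_\rb,p_\rt$ be the probabilities of these patterns. For fixed $\omega$, the spin sum with prescribed ends is proportional to the corresponding operator and has trace $2^{n(\omega)}$. Hence $\rho_{ij}=p_0\mathbbm1/4+(p_\rc O_\rc+p_\rb O_\rb+p_\rt O_\rt)/2$, that is,
\begin{equation}\label{cp}
c_x=p_\rc+p_\rb,\quad c_y=p_\rc-p_\rb,\quad c_z-c_x=p_\rt .
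\end{equation}
This holds on any graph with any nonnegative rates.

The same cutting argument shows that inserting a link changes $n$ by at most one. Inserting a tie never increases $n$. Finally, singling out one link $\ell$ in the series gives, for any $f\ge0$,
\begin{equation}\label{insert}
\mathbb E\sum_{\ell\in\omega}f(\ell,\omega\setminus\ell)=\mathbb E\int d\ell\,f(\ell,\omega)\,2^{n(\omega\cup\ell)-n(\omega)},
\end{equation}
where $d\ell$ includes the rate.

\textit{Proof of Theorem 1.} The largest eigenvalues of $O_\rc,O_\rb,O_\rt$ are $1,2,1$. By Eq.~\eqref{rates}, the term of $\mathcal L$ on a bond is therefore at most $gJ_{kl}$. It follows that $\Xi\le2^{r+1}e^{\beta gW}\Xi'$, where $\Xi'$ refers to the graph with the sites of $P$ removed.

Keep only the configurations with exactly one link on each bond of $P$ and no other link touching $P$. The circles of $P$ then form one cluster. A given choice of link types thus has probability $2(\Xi'/\Xi)\beta^r$ times the product of its rates.

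Since $P$ has no cycle, each cross or bar merges two different loops. If there is no tie, a single loop passes through $(i,0)$ and $(j,0)$. It does so in the same time direction if the number of bars is even, giving the pattern $O_\rc$, and in opposite directions otherwise, giving $O_\rb$. If there is a tie, the two points lie on different loops of one cluster. A loop cut once stays connected, so the pattern is $O_\rt$. Summing over the link types yields
\begin{align}
p_\rc&\ge\tfrac12\Gamma(\kappa_x^r+\kappa_y^r),\qquad
p_\rb\ge\tfrac12\Gamma(\kappa_x^r-\kappa_y^r),\nonumber\\
p_\rt&\ge\Gamma(\kappa_z^r-\kappa_x^r).
\end{align}
By Eq.~\eqref{cp}, $c_z-c_x=p_\rt$, $c_x-|c_y|=2\min(p_\rc,p_\rb)$, and $c_z=p_\rc+p_\rb+p_\rt$. This proves Eq.~\eqref{gap} and $c\ge\Gamma g^r$.

The state $\rho_{ij}$ is analytic in $\bm\gamma$ and has full rank, so $S(\rho_{ij})$ is analytic and $c<1$. Where $|\gamma_a|$ is the unique maximum, $c=|c_a|>0$ in a neighborhood, and $D$ is analytic.

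Where $|\gamma_a|=|\gamma_b|=g$ with $a\ne b$, vary only $|\gamma_a|=g+t$. Then $c=|c_a|$ for $t\ge0$ and $c=|c_b|$ for $t\le0$. Both functions are analytic at $t=0$, and Eq.~\eqref{gap} gives $\partial_t(|c_a|-|c_b|)\ge r\Gamma g^{r-1}$ there. The slope of $D$ drops by $|h'(c)|$ times this derivative, hence by at least $r\Gamma^2g^{2r-1}/\ln2$. Setting $g=1$ gives Eq.~\eqref{kink}. \done

\textit{Proof of Theorem 2.} We first find the form of the one-sided limits. We then show that $q\le m$ and that $m>0$ forces $q>0$, and finally we evaluate the discord.

(a) \textit{One-sided limits.} In the frame of Eq.~\eqref{HB}, describe a bond by $\bm v=(c_x,sc_y,c_z)$. For the $XXZ$ model $\bm v=(X,X,Z)$. Equations \eqref{cp} and \eqref{gap} give $Z\ge X\ge0$ for $\lambda\ge1$, and $|X|\ge|Z|$ for $\lambda\le1$.

The function $\phi(\bm u)=(4/d)\psi(\bm u,0)$ is convex and symmetric under permutations of the $u_a$. The finite-volume convexity inequality passes to the limit, so $\bm v$ is a subgradient of $\phi$ at $(1,1,\lambda)$. Let $\mathcal K$ be the set of subgradients at $\bm1$. It is compact, convex, and permutation symmetric. By regularity, $v_1+v_2+v_3$ takes a single value $3c_0\ge0$ on $\mathcal K$, and $\bm v=c_0\bm1$ at $\lambda=1$.

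As $\lambda\downarrow1$ or $\lambda\uparrow1$, all accumulation points of $\bm v$ lie in $\mathcal K$. Also $Z$ tends to the corresponding one-sided derivative of $\phi$, which is $\max_{\mathcal K}v_3$ or $\min_{\mathcal K}v_3$. Both limits therefore exist and have the form
\begin{align}
\bm v_{\rm ax}&=c_0\bm1+\tfrac13q\,(-1,-1,2),\nonumber\\
\bm v_{\rm pl}&=c_0\bm1-\tfrac13q'(-1,-1,2),\label{limits}
\end{align}
with $q,q'\ge0$. By symmetry, every component of every vector in $\mathcal K$ lies between $c_0-2q'/3$ and $c_0+2q/3$. Applying this to Eq.~\eqref{limits} gives
\begin{equation}\label{qq}
q/2\le q'\le2q .
\end{equation}
If $q=0$, then $\mathcal K=\{c_0\bm1\}$, so $\bm v$ and $D$ are continuous at $\lambda=1$ and the free energy is differentiable there. If $q>0$, the two one-sided derivatives of the free energy differ.

(b) \textit{The bound $q\le m$.} Take $\lambda>1$, $B=0$, and $L,\beta$ finite. The pattern $O_\rt$ requires a tie on the loop through $(i,0)$. Ties have rate $(\lambda-1)/2$ on each of the $2d$ bonds at a site, and they do not alter the loops. By Eq.~\eqref{insert}, the probability that this loop has total time length below $R$ and carries a tie is at most $d(\lambda-1)R$. The length $|C_0|$ of the cluster of $(i,0)$ thus satisfies
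\begin{equation}
\mathbb P(|C_0|\ge R)\ge Z-X-d(\lambda-1)R .
\end{equation}
Long clusters produce magnetization, as long loops do in Refs.~\cite{Toth,Uel}. Indeed, a field $B>0$ multiplies the partition function by $\mathbb E\prod_C\cosh(B|C|)$. By Jensen's inequality and translation invariance in space and time, the logarithm of this factor is at least
\begin{equation*}
\mathbb E\sum_C\ln\cosh(B|C|)=\beta L^d\,\mathbb E\,\frac{\ln\cosh(B|C_0|)}{|C_0|}.
\end{equation*}
The last ratio increases with $|C_0|$. For $\bm u=(1,1,\lambda)$ we obtain
\begin{multline}
\psi(\bm u,B)-\psi(\bm u,0)\\
\ge\big[Z-X-d(\lambda-1)R\big]\frac{\ln\cosh BR}{R}.
\end{multline}
No constant depends on $\beta$, so this holds also at $\beta=\infty$. Letting $\lambda\downarrow1$ and then $R\to\infty$ gives $\psi(\bm1,B)-\psi(\bm1,0)\ge qB$. Hence $q\le m$, which with (a) proves (i).

(c) \textit{Order implies $q>0$.} Assume $m>0$ and set $\lambda=1$. Write
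\begin{equation}
Q_{ij}=\langle\sigma_z^i\sigma_z^j-\sigma_x^i\sigma_x^j\rangle .
\end{equation}
We show that order makes $Q_{ij}$ positive for some pair, possibly a distant one, and then transfer this property to a single bond.

Let $\mu$ be an accumulation point of the thermal states of $H(\bm1,B)$ as first $L\to\infty$ and then $B\downarrow0$. It is invariant under the symmetries of the lattice. By convexity, $\mu(\sigma_z)=m$ and the bond vector of $\mu$ lies in $\mathcal K$. We use three standard facts \cite{Israel,BR}. First, $\mu$ is an equilibrium state at $B=0$, meaning that it minimizes the free energy density (the energy density if $\beta=\infty$) among translation-invariant states. Second, almost every ergodic component $\nu$ of an equilibrium state is again an equilibrium state. Third, the average of $\nu(\sigma_a^i\sigma_a^j)$ over $j$ in growing cubes tends to $\nu(\sigma_a)^2$.

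The variational principle gives $\nu(\sigma_z)\le m$ for every equilibrium state $\nu$. Since $H(\bm1,0)$ is invariant under uniform rotations about $y$, it follows that $\nu(\sigma_x)^2+\nu(\sigma_z)^2\le m^2$. The mean of $\nu(\sigma_z)$ over the components of $\mu$ is $m$. So almost every component has $\nu(\sigma_z)=m$ and $\nu(\sigma_x)=0$. In the state $\mu$, the average of $Q_{ij}$ over $j$ therefore tends to $m^2$, and $Q_{ij}>0$ for some $j\ne i$.

The transfer rests on the following inequality. Let $L,\beta$ be finite, $B>0$, and $0<\tau<\beta$. For distinct sites $i,k,j$ with $k$ adjacent to $i$, we claim that
\begin{equation}\label{transfer}
Q_{ij}\le Q_{ik}+\Big(1+\frac4\tau\Big)Q_{kj}+(4d+8B)\tau .
\end{equation}

To prove it, replace the field by a coupling $-B\sigma_z^*\sum_l\sigma_z^l$ to one ghost spin \cite{Griffiths}. By spin-flip symmetry this leaves every $Q_{ij}$ unchanged. The lattice bonds now carry only crosses ($s=1$) or only bars ($s=-1$), at rate $1/2$. Each site has ties to the ghost at rate $2B$. Call the lattice ends of these ties \textit{marks}. The marks divide the loops that carry them into \textit{arcs}, and we call the other lattice loops \textit{free}.

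If $(i,0)$ and $(j,0)$ lie on two different arcs, all four loose ends are connected to the ghost. If they lie on the same arc, or if either lies on a free loop, one pair of ends is isolated from the other. By Eq.~\eqref{cp}, $Q_{ij}$ is thus the probability of the event $A_{ij}$ that the two points lie on different arcs.

Suppose that $A_{ij}$ occurs. If $(k,0)$ lies on an arc, then $A_{ik}$ or $A_{kj}$ occurs. This case contributes at most $Q_{ik}+Q_{kj}$. Next, the links touching $i$ or $k$ have total rate at most $2d+4B$. By Eq.~\eqref{insert}, the probability that one of them occurs during $(0,\tau)$ is at most $(4d+8B)\tau$.

What remains is the event $\mathcal F$ that $A_{ij}$ occurs, $(k,0)$ lies on a free loop, and no link touches $i$ or $k$ during $(0,\tau)$. Given $\omega\in\mathcal F$, insert a link on $\langle ik\rangle$ at any time in $(0,\tau)$. It splices the free loop into the arc of $(i,0)$ and lowers $n$ by one. The new configuration lies in $A_{kj}$. It has exactly one link on $\langle ik\rangle$ during $(0,\tau)$, so it arises in only one way. Equation \eqref{insert} gives
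\begin{equation*}
Q_{kj}\ge\frac\tau2\cdot\frac12\,\mathbb P(\mathcal F),
\end{equation*}
which proves Eq.~\eqref{transfer}.

The constants in Eq.~\eqref{transfer} are independent of $L$ and $\beta$, so it holds in the state $\mu$ with $B=0$. Suppose now that $q=0$. Then $\mathcal K=\{c_0\bm1\}$, so $Q$ vanishes in $\mu$ on every bond. For a more distant pair $i,j$, choose $k$ one step closer to $j$. By induction on the distance, $0\le Q_{ij}\le4d\tau$ for all small $\tau$, and so $Q_{ij}=0$. This contradicts the existence of a pair with $Q_{ij}>0$. Hence $q>0$.

(d) \textit{The discord.} For $\bm v=(X,X,Z)$ with $Z\ge X\ge0$, put $w=(1-sZ)/2$. The eigenvalues of the state are $(w\pm X)/2$ and, twice, $(1-w)/2$. Equation \eqref{D} becomes
\begin{equation}\label{Dax}
D=X\,\chi(X/w),\qquad\chi(y)=\frac{1-h(y)}y,
\end{equation}
with $D=0$ if $X=0$. The function $\chi$ is positive and increasing on $(0,1]$, because $1-h$ is convex and vanishes only at $0$.

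Let $F(t)$ be the discord at $\bm v=c_0\bm1+\frac13t(-1,-1,2)$, for $0\le t\le q$. As $t$ grows, $X$ decreases. For $s=-1$, $w$ increases, and for $s=1$, $w-X$ is a nonnegative constant. In both cases $X/w$ does not increase, so $F$ is strictly decreasing. In particular $D(\Delta_c)=F(0)>F(q)=D_{\rm ax}$.

Now replace the second and third components of $\bm v_{\rm pl}$ by their mean. Up to a permutation, the result is the vector with $t=q'/2$, and $q'/2\le q$ by Eq.~\eqref{qq}. The replacement leaves $c=c_0+q'/3$ unchanged. Its effect on the spectrum is to average two eigenvalues whose difference is $q'/2$ and whose sum is some $w'\le1$. The entropy therefore rises by
\begin{equation*}
w'\Big[1-h\Big(\frac{q'}{2w'}\Big)\Big]\ge\frac{q'^2}{8\ln2}.
\end{equation*}
Equations \eqref{D} and \eqref{qq} then give
\begin{equation*}
D_{\rm pl}\ge F(q'/2)+\frac{q'^2}{8\ln2}\ge D_{\rm ax}+\frac{q^2}{32\ln2}.
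\end{equation*}
This completes the proof of (ii). \done

\textit{Proof of Theorem 3.} At positive temperature the limit states satisfy the Kubo--Martin--Schwinger condition, so their local marginals have full rank \cite{BR}. Equation \eqref{gap} and $c\ge\Gamma g$ pass to the limit, with $r=1$ and $W=4d-1$. For $d=1$, Araki's theorem \cite{Araki} states that local expectations are analytic in finite-range couplings at every positive temperature. The last part of the proof of Theorem 1 then applies unchanged and gives the stated bound.

In higher dimensions we must exclude that a singularity of the isotropic part of the correlations cancels the kink. Put $t=\beta(\lambda-1)$, $E=2X+Z$, and $\eta=Z-X$. The function $G(\beta,t)=\beta\phi(1,1,\lambda)$ is jointly convex, with subgradient $(E,Z)$. In particular $E(\beta,t)$ is nondecreasing in $\beta$, and $E(\cdot,0)$ is differentiable almost everywhere. Let $\mathcal N$ be the set of $\beta$ at which $E(\cdot,0)$ is differentiable and $D$ is differentiable in $t$ at $t=0$. It suffices to show that $\mathcal N$ is a null set.

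Fix $\beta\in\mathcal N$. This temperature is regular and $D$ is continuous at $t=0$, so Theorem 2 gives $q=0$. Hence $\eta$ and $\delta E=E(\beta,t)-E(\beta,0)$ tend to zero with $t$. Equation \eqref{gap} gives $|\eta|\ge\Gamma|t|/\beta$. Monotonicity of the subgradient between $(\beta,t)$ and $(\beta',0)$ reads
\begin{equation*}
\big[E(\beta,t)-E(\beta',0)\big]\big(\beta+\tfrac13t-\beta'\big)+\tfrac23\eta t\ge0 .
\end{equation*}
Choosing $\beta'=\beta+t/3\pm N|t|$, we find for every fixed $N>0$ that
\begin{equation}\label{dE}
|\delta E|\le|\eta|/N+O(|t|).
\end{equation}
In particular $\delta E=O(|\eta|)$. By permutation symmetry, $S$ has no term linear in $\eta$ at fixed $E$. Expanding Eq.~\eqref{D} therefore gives
\begin{equation}\label{dD}
D(t)-D(0)=A\,\delta E-\theta|\eta|+o(|\eta|).
\end{equation}
Here $\theta=\frac23|h'(c_0)|$ for $\eta>0$ and $\theta=\frac13|h'(c_0)|$ for $\eta<0$. Since $c_0\ge\Gamma>0$, both values are positive, and Eq.~\eqref{Dax} at $X=Z$ shows that $A>0$.

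The left side of Eq.~\eqref{dD} is $O(|t|)$. Taking $N$ large in Eq.~\eqref{dE}, we conclude that $\eta$ and $\delta E$ are $O(|t|)$. For $t>0$ let $\Phi(\beta,t)=G(\beta,t)+G(\beta,-t)-2G(\beta,0)$, which is nonnegative for every $\beta$. For $\beta\in\mathcal N$, convexity now gives
\begin{equation}\label{Phi}
\Phi(\beta,t)\le t\,[Z(\beta,t)-Z(\beta,-t)]=O(t^2).
\end{equation}
Next add Eq.~\eqref{dD} at $t$ and at $-t$. The left sides sum to $o(t)$. So there is a positive integer $M$ such that, for $0<t<1/M$,
\begin{equation}\label{second}
E(\beta,t)+E(\beta,-t)-2E(\beta,0)\ge t/M .
\end{equation}
Let $\mathcal N_M$ be the part of $\mathcal N$ on which this holds for a given $M$.

If $\mathcal N$ is not null, some $\mathcal N_M$ has positive outer measure, and so it contains a point $\beta_0$ of outer density one. Fix $N$ and let $t\downarrow0$. Every $\beta\in[\beta_0-Nt,\beta_0]$ has a point $\beta'\in\mathcal N_M$ with $0\le\beta-\beta'=o(t)$, uniformly in $\beta$. We have $E(\beta,\pm t)\ge E(\beta',\pm t)$ by monotonicity, and $E(\beta,0)-E(\beta',0)=o(t)$ by differentiability at $\beta_0$. Thus Eq.~\eqref{second} holds on the whole interval up to an error $o(t)$. Its left side equals $\partial_\beta\Phi$ almost everywhere. Integrating over the interval and using $\Phi\ge0$, we get
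\begin{equation*}
\Phi(\beta_0,t)\ge Nt^2/M-o(t^2).
\end{equation*}
Since $N$ is arbitrary, this contradicts Eq.~\eqref{Phi}. \done

We now combine Theorem 2 with what is known about order. For $d\ge3$ the spin-$1/2$ Heisenberg antiferromagnet has N\'eel long-range order at all sufficiently low temperatures, including zero \cite{DLS,KLS,BU}, and such order implies $m>0$ \cite{KT,BU}. The discord therefore jumps at $\Delta=1$ in the ground state and at every sufficiently low regular temperature. For $d\le2$ and $T>0$, the Mermin--Wagner theorem \cite{MW} gives $m=0$, so there is no jump at any regular temperature. Two recent preprints report spontaneous magnetization of the ferromagnet for $d\ge3$ at low positive temperature \cite{OpenAI}, and N\'eel order in the square-lattice ground state \cite{Chadha}. Given those results, which our proofs do not use, the jump also occurs at $\Delta=-1$ in the first case and at $\Delta=1$ in the second.

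Entanglement behaves differently. The concurrence \cite{Wootters} of a Bell-diagonal state with largest eigenvalue $\Lambda$ is $\max\{0,2\Lambda-1\}$. At $\Delta=1$ and regular temperature, it equals $\max\{0,(3c_0-1)/2\}$ for the isotropic state and for both limits in Eq.~\eqref{limits}. It is thus continuous where the discord jumps. For $\Delta\le-1$, the inequality $Z\ge X\ge0$ gives $\Lambda\le1/2$ at every temperature. The discontinuity $D(-1)>D_{\rm ax}$ in the ordered phase then takes place entirely among separable states. The kink needs no entanglement anywhere in the lattice. For uniform coupling $J$ and maximal coordination number $z$, the criterion of Ref.~\cite{Kiani} makes the many-body state fully separable when $\beta zJ(2+|\Delta|)\le1/e$, and Eq.~\eqref{kink} still holds there. For nearest neighbors Eq.~\eqref{kink} is asymptotically exact as $\beta\to0$, since $c_a=-\beta J\gamma_a/4+O(\beta^2)$.

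A kink alone, however, is not evidence of criticality. Consider a chain of weakly coupled dimers. Near $\Delta=1$ it is a small perturbation of a product of gapped singlets, so its ground state remains unique and gapped \cite{Yarotsky}. Yet Eq.~\eqref{kink} holds for this chain uniformly in its length. Theorem 1 shows that the kink marks the symmetry which appears when the two strongest couplings become equal in modulus.

Our results have definite limits. They concern bipartite lattices in zero field, and Theorems 2 and 3 concern nearest neighbors. For $d\ge2$, thermal phase transitions may add singularities away from $\Delta=\pm1$. We have not shown that the exceptional sets of temperatures are empty, and the proof that $q>0$ gives no explicit lower bound in terms of $m$.

In summary, the sudden change of discord observed for two qubits occurs for every pair of spins on every finite bipartite lattice, at all positive temperatures and with a size-independent lower bound. In the thermodynamic limit it takes two forms. A continuous sudden change requires only symmetry, whereas a jump is equivalent to spontaneous magnetic order. Measuring which of the two occurs would reveal a many-body phase from the tomography of a single bond.

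\end{document}
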